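# A short proof of existence and uniqueness for rate-independent systems with a history variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz proved that rate-independent systems with a uniformly convex energy and a history-dependent dissipation have strong solutions. For a fatigue model she also proved uniqueness and Lipschitz dependence on the load. We give short, self-contained proofs of both theorems under fewer hypotheses. One induction replaces the viscous regularization and its a priori estimates. One integration by parts and one Hölder inequality replace the key estimate for uniqueness.

## 1. Results

Let $X$ and $Y$ be real Banach spaces with $Y$ reflexive. Fix $T>0$, $q_0\in Y$ and $y_0\in X$. We seek $q\in H^1(0,T;Y)$ with

$$
\ell(t)-U'(q(t))\in\partial_2R\big(Hq(t),\dot q(t)\big)\quad\text{for a.e. }t,\qquad q(0)=q_0. \tag{P}
$$

Here $\partial_2$ is the convex subdifferential in the second variable. We write $A=U'$ and assume the following throughout.

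**(U)** $U\in C^1(Y)$, and for some $\alpha>0$,
$$U(p')-U(p)-\langle Ap,p'-p\rangle\ge\tfrac\alpha2\|p'-p\|^2\qquad(p,p'\in Y).$$
In particular, $\langle Ap'-Ap,p'-p\rangle\ge\alpha\|p'-p\|^2$.

**(R)** Each $R(\zeta,\cdot):Y\to[0,\infty]$ is convex, lower semicontinuous and positively homogeneous, with $R(\zeta,0)=0$. Its domain is a closed cone $K$ independent of $\zeta$, and
$$|R(\zeta,v)-R(\zeta',v)|\le L\|\zeta-\zeta'\|\,\|v\|\qquad(\zeta,\zeta'\in X,\ v\in K).$$

**(H)** $H$ maps $C([0,T];Y)$ to $C([0,T];X)$. The value $Hq(t)$ depends only on $q|_{[0,t]}$, $Hq(0)=y_0$, and
$$\|Hq(t)-Hq(s)\|\le\beta(t-s)\Big(1+\max_{[0,t]}\|q\|\Big)\qquad(s\le t).$$

A load $\ell$ is *admissible* if $\ell\in H^1(0,T;Y^*)$ and $\ell(0)-Aq_0\in\partial_2R(y_0,0)$.

The set
$$\mathcal Y=\{q\in H^1(0,T;Y):\ q(0)=q_0,\ \dot q\in K\text{ a.e.}\}$$
is closed and convex, hence weakly closed. For a sequence in $\mathcal Y$ with $q_m\rightharpoonup q$ in $H^1(0,T;Y)$, consider the following two properties, taken from [1, Assumption 4.1].

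**(W1)** $\displaystyle\liminf_m\int_0^TR(Hq_m,\dot q_m)\,dt\ge\int_0^TR(Hq,\dot q)\,dt$.

**(W2)** Each $v\in L^2(0,T;K)$ is the weak $L^2$-limit of some $v_m\in L^2(0,T;K)$ with
$$\limsup_m\int_0^T\big[R(Hq_m,v_m)+\langle Aq_m,v_m\rangle\big]dt\le\int_0^T\big[R(Hq,v)+\langle Aq,v\rangle\big]dt.$$

The integrands are measurable because (R) makes $R$ jointly lower semicontinuous on $X\times K$.

**Theorem 1 (existence).** *Suppose (W1) and (W2) hold for every weakly convergent sequence in $\mathcal Y$. Then (P) has a solution for every admissible load.*

The *fatigue model* is the following special case. Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded Lipschitz domain. Take $Y=H^1(\Omega)$, $X=L^2(\Omega)\subset Y^*$, $K=\{v\in Y:v\ge0\}$, $y_0\in Y$, and
$$R(\zeta,v)=\int_\Omega\kappa(\zeta)\,v\,dx\quad(v\in K),\qquad Hq(t)=y_0+\int_0^tq(s)\,ds .$$
The function $\kappa:\mathbb R\to[0,\infty)$ is Lipschitz and differentiable, and
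$$|\kappa'(a)-\kappa'(b)|\le c\,(1+|a|^\gamma+|b|^\gamma)\,|a-b|. \tag{1}$$
Here $1\le\gamma<\infty$ if $N=2$, and $1\le\gamma\le3$ if $N=3$. Thus $Y$ embeds in $L^6(\Omega)$ and in $L^{2\gamma}(\Omega)$. Conditions (R) and (H) hold with $L=\sup|\kappa'|$ and $\beta=1$.

**Theorem 2 (well-posedness).** *In the fatigue model, let $U\in C^2(Y)$, with $U''$ Lipschitz on bounded sets. Then (P) has exactly one solution for every admissible load. If $q_1,q_2$ are the solutions for admissible loads with $\|\dot\ell_i\|_{L^2(0,T;Y^*)}\le M$, then*
$$\|q_1-q_2\|_{C([0,T];Y)}\le c(M)\,\|\ell_1-\ell_2\|_{W^{1,1}(0,T;Y^*)}.$$

### Previous results

For state-independent dissipation and smooth uniformly convex energies, well-posedness is due to Mielke and Theil [3]. Mielke and Rossi [4] treat finite-valued, state-dependent dissipation under a smallness condition. Alessi, Crismale and Orlando [5] prove existence for a different, two-dimensional fatigue model. Godoy, Torres-Valdebenito and Vilches [6] treat sweeping processes in which the history enters as an additive perturbation.

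For (P), the best results we know are Betz's existence theorem [1, Theorem 4.4] and her uniqueness and stability theorem [1, Theorem 6.12]. We know of no other proofs of them.

### What is new

Theorems 1 and 2 contain those two theorems; Section 4 checks the hypotheses. The proofs are simpler in two places.

- **Existence.** The proof in [1] adds viscosity and rewrites the resulting inclusion as an ODE, using two lemmas on metric projections from [2]. It then derives a sup bound from an energy identity, proves $H^2$ regularity in time, and differentiates the inclusion to obtain an $H^1$ bound. Lemma 3 replaces all of this by one induction, which constructs the approximations and bounds them at the same time.
- **Uniqueness.** The key estimate [1, Proposition 6.10] uses a second-order Taylor expansion of $\kappa$, a space-time Sobolev chain rule, a measurability argument for the intermediate point, and estimates of three separate terms. We integrate by parts before expanding anything. Only the Hölder estimate (9) is then needed.

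Several hypotheses also disappear.

- Theorem 1 does not assume that the viscous problem is solvable [1, Assumption 2.8], that $Y$ is a Hilbert space, or that $U\in C^2$.
- Theorem 2 assumes neither linear growth of $U'$ nor any weak continuity of $U'$ [1, Assumptions 6.4 and 6.5]. For example, it covers $U(p)=\frac12\|p\|_{H^1}^2+\frac14\int_\Omega p^4$, which the growth assumption excludes.

### Credit for the methods

Incremental minimization and the comparison of consecutive steps are classical [3, 4]. Betz suggested that time discretization should work and should remove the growth assumption [1, Remarks 2.9 and 6.14], but did not carry this out. The delay below is Tonelli's device for Volterra equations. Choosing steps by a local modulus of continuity is familiar from ODEs in Banach spaces; see [7] for a different adaptive scheme for rate-independent systems. Lemma 4 is essentially the limit passage of [1]. Lemma 6 uses a relative energy, as in Dafermos [8], where [1, 3] use its symmetrization.

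The proofs use only weak compactness, the direct method, calculus for absolutely continuous functions, and the inequalities of Hölder, Sobolev and Gronwall.

## 2. Existence

Testing the subgradient inequality with $0$ and $2d$ shows that
$$\xi\in\partial_2R(\zeta,d)\iff d\in K\text{ and }R(\zeta,v)\ge\langle\xi,v\rangle\text{ for all }v\in K,\text{ with equality at }v=d. \tag{2}$$

Fix an admissible load $\ell$. For $q\in\mathcal Y$ and $v\in K$ put
$$F_q(t,v)=R(Hq(t),v)+\langle Aq(t)-\ell(t),v\rangle .$$
This is continuous in $t$. For $\delta\ge0$, call $q\in\mathcal Y$ a *$\delta$-solution* if
$$F_q(t,v)\ge-\delta\|v\|\ \ \text{for all }t\text{ and all }v\in K,\qquad F_q(t,\dot q(t))\le\delta\|\dot q(t)\|\ \ \text{for a.e. }t. \tag{3}$$
By (2) and continuity in $t$, the $0$-solutions are exactly the solutions of (P).

All a priori bounds come from the scalar linear equation
$$\alpha\dot\rho=\|\dot\ell\|+L\beta\rho,\qquad\rho(0)=1+\|q_0\|. \tag{4}$$
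Its solution is continuous and nondecreasing. It satisfies $\|\dot\rho\|_{L^2}\le c(1+\|\dot\ell\|_{L^2})$, with $c$ independent of $\ell$.

**Lemma 3.** *For every $\delta>0$ there is a $\delta$-solution $q$ with $\|\dot q\|_{L^2}\le\|\dot\rho\|_{L^2}$.*

*Proof.* Fix $\varepsilon>0$. For $p\in Y$, let $r(p)$ be the largest $r\le1$ such that $\|Ap'-Ap\|\le\varepsilon$ whenever $\|p'-p\|\le r$. Since $A$ is continuous, $r(p)$ exists and is locally bounded away from zero.

*Construction.* Starting from $t_0=0$ and $p_0=q_0$, we construct times $t_k$ and points $p_k$. Let $q$ be their piecewise affine interpolant, and set
$$z_k=Hq\big((t_k-\varepsilon)^+\big),\qquad F_k(v)=R(z_k,v)+\langle Ap_k-\ell(t_k),v\rangle .$$
The induction hypothesis is
$$F_k\ge0\ \text{ on }K,\qquad 1+\|q\|\le\rho(t_k)\ \text{ on }[0,t_k]. \tag{5}$$
It holds for $k=0$ because $\ell$ is admissible.

If $t_k<T$, let $t_{k+1}$ be the largest $t\le\min\{T,t_k+\varepsilon\}$ with $\rho(t)-\rho(t_k)\le r(p_k)$. Then $t_{k+1}>t_k$, and $z_{k+1}$ is already determined by $q|_{[0,t_k]}$. The functional
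$$d\mapsto U(p_k+d)-\langle\ell(t_{k+1}),d\rangle+R(z_{k+1},d)$$
is proper, convex, lower semicontinuous and coercive, so it has a minimizer $d\in K$. Put $p_{k+1}=p_k+d$.

The optimality condition is $\ell(t_{k+1})-Ap_{k+1}\in\partial_2R(z_{k+1},d)$. By (2), $F_{k+1}\ge0$ on $K$ and $F_{k+1}(d)=0$. Hence $F_{k+1}(d)\le F_k(d)$, and (U) and (R) give
$$\alpha\|d\|^2\le\langle Ap_{k+1}-Ap_k,d\rangle\le\big(\|\ell(t_{k+1})-\ell(t_k)\|+L\|z_{k+1}-z_k\|\big)\|d\| .$$
By (H) and (5),
$$\|z_{k+1}-z_k\|\le\beta(t_{k+1}-t_k)\rho(t_k)\le\beta\int_{t_k}^{t_{k+1}}\rho\,dt.$$
So (4) yields
$$\|p_{k+1}-p_k\|\le\rho(t_{k+1})-\rho(t_k)\le r(p_k). \tag{6}$$
This proves (5) for $k+1$.

*Termination.* Suppose $T$ is never reached. By (6) the points $p_k$ converge, so $\inf_kr(p_k)>0$. But each step increases either $t$ by $\varepsilon$ or $\rho$ by $r(p_k)$, and both $t$ and $\rho$ are bounded. This is a contradiction.

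Thus $q\in\mathcal Y$. By (6) and the Cauchy–Schwarz inequality on each interval, $\|\dot q\|_{L^2}\le\|\dot\rho\|_{L^2}$.

*The error.* For $t\in[t_k,t_{k+1}]$, both $q(t)$ and $p_{k+1}$ lie within $r(p_k)$ of $p_k$. Also, both $t_{k+1}$ and $(t_{k+1}-\varepsilon)^+$ lie within $\varepsilon$ of $t$. Hence
$$|F_q(t,v)-F_{k+1}(v)|\le\big(2\varepsilon+\sqrt\varepsilon\,\|\dot\ell\|_{L^2}+L\beta\rho(T)\varepsilon\big)\|v\|\qquad(v\in K).$$
We have $F_{k+1}\ge0$, and $F_{k+1}(\dot q(t))=0$ on $(t_k,t_{k+1})$ by homogeneity. So (3) holds once $\varepsilon$ is small. ∎

**Lemma 4.** *Let $q_m$ be $\delta_m$-solutions, with $\delta_m\to0$ and $q_m\rightharpoonup q$ in $H^1(0,T;Y)$. If this sequence satisfies (W1) and (W2), then $q$ solves (P).*

*Proof.* Let $\eta\in K$ and let $I\subset[0,T]$ be an interval. Apply (W2) to $v=\mathbf 1_I\eta$. The $v_m$ are bounded in $L^2$, so (3) gives
$$\int_IF_q(t,\eta)\,dt\ge\limsup_m\int_0^TF_{q_m}(t,v_m)\,dt\ge-\lim_m\delta_m\|v_m\|_{L^1}=0 .$$
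By continuity, $F_q(t,\eta)\ge0$ for every $t$ and every $\eta\in K$.

By the chain rule, every $y\in\mathcal Y$ satisfies
$$\int_0^TF_y(t,\dot y)\,dt=\int_0^TR(Hy,\dot y)\,dt+U(y(T))-U(q_0)-\int_0^T\langle\ell,\dot y\rangle\,dt .$$
Along $y=q_m$, the first term is lower semicontinuous by (W1). So is the second, because $U$ is convex and continuous and $q_m(T)\rightharpoonup q(T)$. The last term converges. Therefore
$$\int_0^TF_q(t,\dot q)\,dt\le\liminf_m\delta_m\|\dot q_m\|_{L^1}=0 .$$
The integrand is nonnegative, so it vanishes a.e. Thus $q$ is a $0$-solution. ∎

**Proof of Theorem 1.** Lemma 3 gives $\frac1m$-solutions that are bounded in $H^1(0,T;Y)$. Apply Lemma 4 to a weakly convergent subsequence. ∎

## 3. Uniqueness and stability

The comparison that gave (6) also bounds every exact solution.

**Lemma 5.** *If $U\in C^2(Y)$, every solution of (P) satisfies $\|\dot q\|\le\dot\rho$ a.e.*

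*Proof.* Put $n(t)=1+\|q_0\|+\int_0^t\|\dot q\|$. For a.e. $t$ and all $s<t$ we have $F_q(t,\dot q(t))=0\le F_q(s,\dot q(t))$. Hence
$$\langle Aq(t)-Aq(s),\dot q(t)\rangle\le\big(\|\ell(t)-\ell(s)\|+L\beta(t-s)n(t)\big)\|\dot q(t)\| .$$
Divide by $t-s$ and let $s\uparrow t$. Since $\langle U''(p)v,v\rangle\ge\alpha\|v\|^2$, we get $\alpha\dot n\le\|\dot\ell\|+L\beta n$. By (4) and Gronwall's inequality, $n\le\rho$. It follows that $\|\dot q\|=\dot n\le\dot\rho$. ∎

**Lemma 6.** *In the setting of Theorem 2, let $q_i$ be a $\delta$-solution for the load $\ell_i$, with $\|\dot q_i\|_{L^2}\le M'$, for $i=1,2$. Put $\lambda=\|\ell_1-\ell_2\|_{W^{1,1}(0,T;Y^*)}$. Then*
$$\|q_1-q_2\|_{C([0,T];Y)}\le c\,(\lambda+\sqrt\delta),$$
*where $c$ depends only on $M'$ and the fixed data.*

*Proof.* We regard $\kappa(Hq_i)$ as part of the load. Set
$$w=q_1-q_2,\qquad D(t)=\max_{[0,t]}\|w\|,\qquad h_i=Hq_i,\qquad f=\ell_1-\ell_2-\kappa(h_1)+\kappa(h_2).$$
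The functions $q_i$ and $h_i$ are bounded in $Y$ in terms of $M'$, and $\|h_1(t)-h_2(t)\|\le TD(t)$.

*Relative energy.* Apply (3) to each $q_i$, taking for $v$ the velocity of the other. This gives
$$
\begin{aligned}
\langle Aq_1-Aq_2-f,\dot w\rangle&=F_{q_1}(t,\dot q_1)-F_{q_1}(t,\dot q_2)+F_{q_2}(t,\dot q_2)-F_{q_2}(t,\dot q_1)\\
&\le2\delta\big(\|\dot q_1\|+\|\dot q_2\|\big).
\end{aligned}\tag{7}
$$
Let $E=U(q_1)-U(q_2)-\langle Aq_2,w\rangle$. Then $E(0)=0$, $E\ge\frac\alpha2\|w\|^2$, and
$$\dot E=\langle Aq_1-Aq_2,\dot w\rangle+\langle Aq_1-Aq_2-U''(q_2)w,\dot q_2\rangle .$$
The last term is at most $c\|w\|^2\|\dot q_2\|$, because $U''$ is Lipschitz on bounded sets. Integrating and using (7),
$$\tfrac\alpha2\|w(t)\|^2\le\int_0^t\langle f,\dot w\rangle\,ds+c\int_0^t\|\dot q_2\|\,\|w\|^2ds+c\delta . \tag{8}$$

*The history term.* The one-variable chain rule, applied for a.e. $x\in\Omega$, gives $\partial_t\kappa(h_i)=\kappa'(h_i)q_i$. This lies in $L^2((0,T)\times\Omega)$, so $f\in H^1(0,T;Y^*)$. Write
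$$\kappa'(h_1)q_1-\kappa'(h_2)q_2=\kappa'(h_1)w+\big(\kappa'(h_1)-\kappa'(h_2)\big)q_2.$$
For $v\in Y$, (1) and Hölder's inequality with $\frac12+\frac16+\frac16+\frac16=1$ give, at time $t$,
$$
\begin{aligned}
\Big|\int_\Omega\big(\kappa'(h_1)q_1-\kappa'(h_2)q_2\big)v\,dx\Big|
&\le L\|w\|_{L^2}\|v\|_{L^2}\\
&\quad+c\,\big\|1+|h_1|^\gamma+|h_2|^\gamma\big\|_{L^2}\|h_1-h_2\|_{L^6}\|q_2\|_{L^6}\|v\|_{L^6}\\
&\le cD(t)\|v\| .
\end{aligned}\tag{9}
$$
Thus $\|\dot f\|\le\|\dot\ell_1-\dot\ell_2\|+cD$. Also $\|f(0)\|=\|\ell_1(0)-\ell_2(0)\|\le c\lambda$. Since $w(0)=0$, integration by parts gives
$$\int_0^t\langle f,\dot w\rangle\,ds=\langle f(t),w(t)\rangle-\int_0^t\langle\dot f,w\rangle\,ds\le D(t)\Big(\|f(0)\|+2\int_0^t\|\dot f\|\,ds\Big)\le cD(t)\Big(\lambda+\int_0^tD\,ds\Big).$$

*Conclusion.* Inserting this in (8),
$$\|w(t)\|^2\le cD(t)\Big(\lambda+\int_0^t(1+\|\dot q_2\|)D\,ds\Big)+c\delta .$$
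The right side is nondecreasing in $t$, so it also bounds $D(t)^2$. For nonnegative numbers, $D^2\le aD+b$ implies $D\le a+\sqrt b$. Hence
$$D(t)\le c(\lambda+\sqrt\delta)+c\int_0^t(1+\|\dot q_2\|)D\,ds .$$
Gronwall's inequality finishes the proof. ∎

**Proof of Theorem 2.** Lemma 5 bounds $\|\dot q_i\|_{L^2}$ in terms of $M$. Lemma 6 with $\delta=0$ then gives the Lipschitz estimate, and with it uniqueness.

For existence, take the $\frac1m$-solutions $q_m$ from Lemma 3. They are bounded in $H^1(0,T;Y)$, and by Lemma 6 they are Cauchy in $C([0,T];Y)$. So they converge to some $q$, uniformly and weakly in $H^1(0,T;Y)$. Hence $Aq_m\to Aq$ and $\kappa(Hq_m)\to\kappa(Hq)$ in $C([0,T];Y^*)$. Since $R(\zeta,v)=\langle\kappa(\zeta),v\rangle$ on $K$, this sequence satisfies (W1), and it satisfies (W2) with $v_m=v$. By Lemma 4, $q$ solves (P). ∎

## 4. The hypotheses of [1] imply ours

In [1], $Y$ is a Hilbert space and $U$ is $C^2$ and uniformly convex, so (U) holds. Admissibility of the load is the compatibility condition of [1, Definition 3.4]. Closedness of $K$, (W1) and (W2) together form [1, Assumption 4.1].

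**Dissipation.** The structural conditions in (R) are assumed in [1, Assumption 2.4]. The Lipschitz condition there is
$$R(\zeta,v)-R(\zeta,v')+R(\zeta',v')-R(\zeta',v)\le L\|\zeta-\zeta'\|\,\|v-v'\|\qquad(v,v'\in K).$$
Taking $v'=0$, and then exchanging $\zeta$ and $\zeta'$, gives ours.

**History.** In [1, Assumption 2.3],
$$Hq(t)=y_0+\int_0^tB(t-s,q(s))\,ds .$$
Each $B(\cdot,y)$ is differentiable with measurable derivative. For a.e. $t$, the maps $B(t,\cdot)$ and $\partial_tB(t,\cdot)$ are Lipschitz. Their Lipschitz constants and their values at $0$ are integrable in $t$.

Thus $\|\partial_tB(t,y)\|\le\mu(t)(1+\|y\|)$ for some $\mu\in L^1(0,T)$, and $B(\cdot,y)$ is an indefinite integral of its derivative. Integrating back from a time at which $B(t,\cdot)$ is Lipschitz gives $\|B(0,y)\|\le b(1+\|y\|)$ for some $b$. By Fubini's theorem, $Hq$ is absolutely continuous with
$$\frac d{dt}Hq(t)=B(0,q(t))+\int_0^t\partial_tB(t-s,q(s))\,ds .$$
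So (H) holds with $\beta=b+\|\mu\|_{L^1}$, and Theorem 1 contains [1, Theorem 4.4].

**Fatigue model.** Theorem 6.12 of [1] concerns the model of Section 1 with $q_0=0$, and it assumes that $U''$ is Lipschitz on bounded sets. There $\kappa\ge0$ is Lipschitz and differentiable, with $\kappa'\in W^{1,1}(\mathbb R)$ and $|\kappa''(a)|\le c|a|^\gamma+c_0$ for the same range of $\gamma$. Integrating $\kappa''$ gives (1). So Theorem 2 contains [1, Theorem 6.12].

**Remark (optimal control).** The existence of optimal controls [1, Theorem 5.2] also follows. Assume the hypotheses of Theorem 1 and $U\in C^2$. Let $Z$ be reflexive and compactly embedded in $Y^*$, and let $j:H^1(0,T;Y)\to\mathbb R$ be weakly lower semicontinuous and bounded below. We minimize $j(q)+\frac12\|\ell\|^2_{H^1(0,T;Z)}$ over admissible $\ell\in H^1(0,T;Z)$ and solutions $q$ of (P), assuming that at least one such load exists.

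By Lemma 5, a minimizing sequence $(\ell_m,q_m)$ has a subsequence converging weakly to some $(\ell,q)$. By the Arzelà–Ascoli theorem, $\delta_m=\|\ell_m-\ell\|_{C([0,T];Y^*)}\to0$. So $\ell$ is admissible, and $q_m$ is a $\delta_m$-solution for $\ell$. By Lemma 4 the pair $(\ell,q)$ is feasible, and by lower semicontinuity it is optimal.
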